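\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\kGmod}{{}_{kG}\mathbf{mod}}
\newcommand{\kGtriv}{{}_{kG}\mathbf{triv}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
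\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\rad}{rad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Endotrivial complexes and the Brauer construction for arbitrary modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a finite group $G$ and a field $k$ of characteristic $p>0$. We give a Brauer construction for all finitely generated $kG$-modules. Prime tensor ideals take the place of $p$-subgroups, and each of them determines a symmetric monoidal functor to an abelian tensor category. These functors detect split homomorphisms, and they parametrize all indecomposable modules by projective objects, as in Brou\'e's theorem on trivial source modules. We use them to classify endotrivial complexes with no condition on their terms. Every invertible object of the bounded homotopy category of $kG$-modules is a tensor product of a one-dimensional module, two-term complexes $\End_k(V)\to \End_k(V)/k$, and their duals, and we determine all relations among these generators. We also find the closed points of the Balmer spectrum of this category. The results hold equally for affine group schemes.
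\end{abstract}

\maketitle

\section{Introduction}

Fix a finite group $G$ and a field $k$ of characteristic $p>0$. Following Miller \cite{M1}, a bounded complex $C$ of finitely generated $kG$-modules is \emph{endotrivial} if $C^*\otimes_k C$ is homotopy equivalent to $k[0]$. These are the invertible objects of $K^b(\kGmod)$, just as endotrivial modules are the invertible objects of the stable category. Having made this definition, Miller restricts attention to complexes of $p$-permutation modules. That case is now understood. Such a complex is determined, up to a linear character, by integers called its h-marks \cite{M1}, and the h-marks that occur are the Borel--Smith functions \cite{M2}. Further developments and applications can be found in \cite{GM,Hu,MM}, where the terms are again $p$-permutation modules.

The theory is confined to these modules because it rests on the Brauer construction $M\mapsto M(P)$. On $p$-permutation modules, this functor commutes with tensor products and detects split homomorphisms. By Brou\'e's theorem \cite{Br}, it also matches the indecomposables with vertex $P$ with the indecomposable projective $k[N_G(P)/P]$-modules. All three statements fail for general modules, which usually form a category of wild representation type.

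In this paper we construct functors with these three properties on the whole module category. They are indexed by \emph{prime ideals}. An ideal is a class of modules closed under direct sums, direct summands and tensoring with arbitrary modules. It is prime if it is proper and its complement is closed under tensor products. Write $\langle V\rangle$ for the ideal generated by $V$. Each indecomposable module $W$ has an associated prime $\p_W=\{M\mid W\notin\langle M\rangle\}$, which plays the part of a vertex. The following is proved in Section \ref{sec:brauer}.

\begin{theorem}\label{thm:A}
To each prime ideal $\p$ of $\kGmod$ are attached an abelian symmetric tensor category $\calT(\p)$ over an extension field of $k$, and a $k$-linear symmetric monoidal functor
\[\kGmod\to\calT(\p),\qquad M\mapsto M(\p),\]
with the following properties.
\begin{enumerate}
\item The object $M(\p)$ has length at most $\dim_kM$, and it is zero if and only if $M\in\p$.
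\item For every homomorphism $f$ there is a module $V\notin\p$ such that $V\otimes f$ is the direct sum of an isomorphism and a homomorphism $f_0$ with $f_0(\p)=0$.
\item A homomorphism $f$ is split surjective (resp.\ split injective) if and only if $f(\p)$ is an epimorphism (resp.\ a monomorphism) for every $\p$.
\item Suppose that $\p$ is the prime of an indecomposable module. Then $\calT(\p)$ has enough projectives, and $W\mapsto W(\p)$ is a bijection from the isomorphism classes of indecomposable modules with $\p_W=\p$ to those of indecomposable projective objects of $\calT(\p)$.
\end{enumerate}
\end{theorem}

We prove this for any Krull--Schmidt rigid symmetric monoidal category with a dimension function; see Section \ref{sec:prelim}. It therefore applies also to representations of affine group schemes and to tilting modules of reductive groups.

Some instances are known. For $\p=\p_k$ the functor is semisimplification \cite{BC,EO}. Property (b) is the kind of splitting hypothesis from which Coulembier \cite{Co} and Benson, Etingof and Ostrik \cite{BEO} build abelian envelopes; they verify it in particular families, notably for tilting modules of $\mathrm{SL}_2$. The question of which tensor ideals are kernels of functors to tensor categories is studied in \cite{CEO}. For categories with finitely many indecomposable objects, (b) is closely related to a projectivity theorem of Kildetoft, Mackaay, Mazorchuk and Zimmermann \cite{KMMZ}, which is proved by Perron--Frobenius theory. To our knowledge, the result for arbitrary prime ideals is new.

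Theorem \ref{thm:A} allows us to define an h-mark $h_C(\p)\in\Z$ for every endotrivial complex $C$ and every prime $\p$. It is the degree in which $C(\p)$ has homology. The set $\Spec(\kGmod)$ of primes is a compact space in a natural way. For a nonzero module $V$, let
\[C_V=\big(\End_k(V)\twoheadrightarrow\End_k(V)/k\cdot\id_V\big),\]
placed in degrees $1$ and $0$. We obtain a complete classification in Section \ref{sec:class}.

\begin{theorem}\label{thm:B}
Let $\calE(\kGmod)$ be the group of homotopy classes of all endotrivial complexes of $kG$-modules.
\begin{enumerate}
\item Total homology and h-marks give an isomorphism
\[\calE(\kGmod)\cong\Hom(G,k^\times)\times C(\Spec(\kGmod),\Z),\]
where the second factor is the group of locally constant functions.
\item Each $C_V$ is endotrivial. Every endotrivial complex is homotopy equivalent to a tensor product of a one-dimensional module, complexes $C_V$, and duals of such complexes.
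\item The following are defining relations among the $C_V$:
\[C_V\simeq C_{V'}\ \text{ if }\langle V\rangle=\langle V'\rangle,\qquad C_V\otimes C_{V'}\simeq C_{V\oplus V'}\otimes C_{V\otimes V'}.\]
\end{enumerate}
\end{theorem}

Thus there is no analogue of the Borel--Smith conditions, and no generators are needed beyond those coming from Okuyama's relative syzygies. We do not list the primes themselves. There are infinitely many once $G$ has $p$-rank at least two, and parts (b) and (c) do not require such a list.

Balmer and Gallauer \cite{BG} showed that the closed points of the Balmer spectrum of the homotopy category of $p$-permutation modules correspond to the conjugacy classes of $p$-subgroups. Our last result is the counterpart for all modules.

\begin{theorem}\label{thm:C}
The map $\p\mapsto\{C\mid C(\p)\text{ is acyclic}\}$ is a bijection from $\Spec(\kGmod)$ to the set of closed points of the Balmer spectrum of $K^b(\kGmod)$.
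\end{theorem}

We construct the numerical invariants of $-(\p)$ first and the functor afterwards. A fixed point theorem gives positive characters of the Green ring that vanish exactly on $\p$; for the general theory of characters of Green rings, see Benson \cite{Be}. Such a character assigns a rank to every homomorphism. We turn this rank into a tensor category by combining rank functions in the sense of Chuang and Lazarev \cite{CL} with quotients of the Freyd envelope as in \cite{BKS}. The main point is to choose the character \emph{minimal}. Every homomorphism is approximately split after tensoring with a suitable module, and minimality forces the error to vanish.

Section \ref{sec:prelim} fixes the setting. Characters and ranks are constructed in Section \ref{sec:rank}, and the functors in Section \ref{sec:brauer}. Section \ref{sec:marks} applies them to complexes and defines h-marks. Sections \ref{sec:class} and \ref{sec:points} prove Theorems \ref{thm:B} and \ref{thm:C}.

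\medskip
\textbf{Notation:} From now on $k$ is any field. Modules are finite-dimensional, and complexes are bounded and homologically graded, with differentials $\partial_i\colon C_i\to C_{i-1}$. We write $\one$ for a tensor unit, $X\mid Y$ if $X$ is a direct summand of $Y$, and $X\otimes f$ for $\id_X\otimes f$. Tensor factors are reordered by the symmetry without comment.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\calA$ is an essentially small, idempotent complete, $k$-linear additive, rigid symmetric monoidal category with finite-dimensional Hom spaces and $\End(\one)=k$. In particular, the Krull--Schmidt theorem holds. We assume that each object has a \emph{dimension} $\dim X\in\R_{\geq0}$, which depends only on its isomorphism class, is positive if $X\ne0$, and satisfies
\[\dim(X\oplus Y)=\dim X+\dim Y,\qquad \dim(X\otimes Y)=\dim X\dim Y,\qquad \dim X^*=\dim X.\]
The main example is $\kGmod$, where $G$ may be any group or affine group scheme over $k$. Any full subcategory that contains $k$ and is closed under sums, summands, tensor products and duals is another example. For finite $G$, this includes the category $\kGtriv$ of $p$-permutation modules.

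\subsection{Ideals and relative projectivity}

Ideals and prime ideals of $\calA$ are defined as in the introduction; every ideal contains $0$. The ideal $\langle V\rangle$ consists of the summands of the objects $V\otimes X$. For modules, these are the \emph{relatively $V$-projective} modules of Okuyama; see \cite{CP,La}.

\begin{definition}
Let $\Spec\calA$ be the set of prime ideals. For $V\in\calA$, put $U(V)=\{\p\mid V\notin\p\}$, and let $\omega_V$ be the indicator function of $U(V)$. We give $\Spec\calA$ the coarsest topology in which every $U(V)$ is both open and closed.
\end{definition}

\begin{lemma}\label{lem:ideals}
\begin{enumerate}
\item We have $X\mid X\otimes X^*\otimes X$. Ideals are closed under duals, and $\langle X\rangle\cap\langle Y\rangle=\langle X\otimes Y\rangle$.
\item For $W$ indecomposable, $\p_W=\{X\mid W\notin\langle X\rangle\}$ is prime, and it is the largest ideal not containing $W$. Moreover, $\p_W=\p_{W'}$ if and only if $\langle W\rangle=\langle W'\rangle$.
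\item We have $U(V)=U(V')$ if and only if $\langle V\rangle=\langle V'\rangle$.
\item The space $\Spec\calA$ is compact, and the $\omega_V$ span the group $C(\Spec\calA,\Z)$ of locally constant functions.
\end{enumerate}
\end{lemma}

\begin{proof}
The triangle identity gives the first assertion of (a), and applying it to $X^*$ gives the second. If $W$ lies in $\langle X\rangle\cap\langle Y\rangle$, then $W\mid W\otimes W^*\otimes W\in\langle X\otimes Y\rangle$, which gives the third.

The class $\p_W$ is closed under sums by the Krull--Schmidt theorem, and it is prime by (a). The rest of (b) follows from the definition. For (c), note that $W\in\langle V\rangle$ if and only if $\p_W\in U(V)$.

Each condition defining a prime ideal involves finitely many objects. Hence $\Spec\calA$ is a closed subspace of a product of copies of $\{0,1\}$. By compactness, every open and closed subset is a Boolean combination of finitely many $U(V)$. The span of the $\omega_V$ is a unital ring, since $\omega_V\omega_{V'}=\omega_{V\otimes V'}$. This proves (d).
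\end{proof}

\subsection{Split parts and minimal complexes}

Let $\rad$ be the radical of a Hom-finite Krull--Schmidt category such as $\calA$. The quotient $\calA/\rad$ is semisimple abelian and has the same isomorphism classes of objects as $\calA$. By Gaussian elimination, every morphism $f$ is isomorphic, as an arrow, to $\id_A\oplus f_0$ with $f_0\in\rad$. The object $A$ is the image of $f$ in $\calA/\rad$. We call it the \emph{split part} $s(f)$, and we call $f_0$ a \emph{radical part} of $f$. For any morphism $g$ in the direction opposite to $f_0$, the endomorphism $1-gf_0$ is invertible.

A complex is \emph{minimal} if its differentials are radical. Every complex is the direct sum of a contractible complex and a minimal one. The differentials of the minimal summand are radical parts of the original differentials, up to zero summands.

\subsection{Tensor categories and the Freyd envelope}

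A \emph{tensor category} over a field $K$ is a rigid symmetric monoidal abelian category with $\End(\one)=K$ whose objects have finite length. Its tensor product is exact, so the K\"unneth formula holds for its complexes.

Let $\calK$ be an essentially small tensor triangulated category. We use the following standard facts; see \cite{Fr} and \cite[Section 2]{BKS}. The category $\operatorname{mod}\calK$ of finitely presented contravariant additive functors is abelian. The Yoneda embedding $D\mapsto\hat D$ takes values in projective objects, and every object is the cokernel of $\hat f$ for some morphism $f$ of $\calK$. Every homological functor from $\calK$ to an abelian category extends to an exact functor on $\operatorname{mod}\calK$. Finally, $\operatorname{mod}\calK$ has a right exact symmetric tensor product for which the Yoneda embedding is monoidal.

\section{Characters and ranks at a prime ideal}\label{sec:rank}

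We fix a prime ideal $\p$ of $\calA$ for this section and the next.

\subsection{Minimal characters}

\begin{definition}
A \emph{weight} is a function $\phi$ from the isomorphism classes of $\calA$ to $\R_{\geq0}$ that is additive on direct sums. It \emph{has kernel $\p$} if it vanishes exactly on $\p$. A \emph{character} is a weight $\chi$ with $\chi(\one)=1$ and $\chi(X\otimes Y)=\chi(X)\chi(Y)$.
\end{definition}

The next lemma is a Krein--Rutman argument, arranged so that the kernel is preserved.

\begin{lemma}\label{lem:PF}
Let $\phi$ be a weight with kernel $\p$. Let $c$ be any nonnegative function on isomorphism classes such that $\phi(X\otimes Y)\le c(X)\phi(Y)$ for all $X,Y$. Then there is a character $\chi\le c$ with kernel $\p$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the set of weights $\psi$ that vanish on $\p$ and satisfy $\psi(\one)=1$ and
\[\psi(X\otimes Y)\le c(X)\psi(Y),\qquad \psi(Y)\le\psi(Z\otimes Z^*\otimes Y)\]
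for all $X,Y\in\calA$ and all $Z\notin\p$. The first inequality gives $\psi\le c$. Hence $\Phi$ is convex, and compact for pointwise convergence.

Given $Z_1,\dots,Z_n\notin\p$, let $Z'$ be their tensor product. By Lemma \ref{lem:ideals}(a), the weight $\phi(Z'\otimes-)/\phi(Z')$ satisfies all the conditions with $Z$ restricted to $Z_1,\dots,Z_n$. By compactness, $\Phi$ is nonempty.

Let $X\notin\p$ and $\psi\in\Phi$. Then $1\le\psi(X\otimes X^*)\le c(X^*)\psi(X)$, so $\psi(X)>0$. Therefore
\[T_X\psi=\psi(X\otimes-)/\psi(X)\]
defines a continuous map $\Phi\to\Phi$. By Zorn's lemma, there is a minimal nonempty closed convex subset $\Phi_0$ that is stable under all the $T_X$.

By the Schauder--Tychonoff theorem \cite[V.10.5]{DS}, a continuous self-map of a nonempty compact convex subset of a locally convex space has a fixed point. So for each $X\notin\p$ there is a number $\lambda$ such that
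\[\{\psi\in\Phi_0\mid \psi(X\otimes Y)=\lambda\psi(Y)\text{ for all }Y\}\]
is nonempty. This set is closed, convex and stable under all $T_{X'}$, so it equals $\Phi_0$. Taking $Y=\one$ gives $\lambda=\psi(X)$. Hence every element of $\Phi_0$ is a character with the required properties.
\end{proof}

\begin{prop}\label{prop:minimal}
There is a character $\chi\le\dim$ with kernel $\p$ that has the following property. Let $\phi$ be a weight with kernel $\p$ such that $\phi(X\otimes Y)\le\chi(X)\phi(Y)$ for all $X,Y$. If $V\in\calA$ and $\lambda\geq0$ satisfy $\phi(V\otimes Y)\le\lambda\phi(Y)$ for all $Y$, then $\chi(V)\le\lambda$.
\end{prop}

\begin{proof}
Let $\phi_0(Y)$ be the total dimension of the indecomposable summands of $Y$ outside $\p$. Lemma \ref{lem:PF} applies to $\phi_0$ with $c=\dim$, so there are characters $\chi\le\dim$ with kernel $\p$.

For such a character and $X\notin\p$, Lemma \ref{lem:ideals}(a) gives $\chi(X)\chi(X^*)\geq1$, whence $\chi(X)\geq1/\dim X$. The pointwise infimum of a chain of such characters is therefore again one. By Zorn's lemma, we may choose $\chi$ minimal.

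Given $\phi$, $V$ and $\lambda$, let $c$ agree with $\chi$ except that $c(V)=\min(\lambda,\chi(V))$. Lemma \ref{lem:PF} gives a character $\chi'\le c\le\chi$ with kernel $\p$. By minimality $\chi'=\chi$, and so $\chi(V)\le\lambda$.
\end{proof}

We fix such a character $\chi$.

\subsection{The rank of a morphism}

Put $r(f)=\chi(s(f))$. This measures the image of $f$ in the abelian category $\calA/\rad$. Hence $r$ is additive on direct sums, $r(gf)\le\min(r(f),r(g))$, and $r(f+g)\le r(f)+r(g)$. Since $V\otimes s(f)\mid s(V\otimes f)$, we also have
\begin{equation}\label{eq:super}
r(V\otimes f)\geq\chi(V)\,r(f).
\end{equation}
The objects outside $\p$ form a directed set, in which $V$ precedes every multiple $V\otimes V'$ with $V'\notin\p$. Limits over $V$ always refer to this directed set. By \eqref{eq:super}, the quotient $r(V\otimes f)/\chi(V)$ increases with $V$. It is bounded by the value of $\chi$ on the source of $f$.

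\begin{definition}
The \emph{rank} of $f$, and the \emph{defect} of $f$ at an object $V\in\calA$, are
\[\rho(f)=\lim_V\frac{r(V\otimes f)}{\chi(V)}=\sup_{V\notin\p}\frac{r(V\otimes f)}{\chi(V)},\qquad \epsilon_f(V)=\chi(V)\rho(f)-r(V\otimes f).\]
\end{definition}

\begin{prop}\label{prop:rank}
\begin{enumerate}
\item The rank is additive on direct sums. It satisfies $\rho(\id_X)=\chi(X)$, $\rho(gf)\le\min(\rho(f),\rho(g))$ and $\rho(f+g)\le\rho(f)+\rho(g)$.
\item We have $\rho(X\otimes f)=\chi(X)\rho(f)$.
\item The number $\epsilon_f(V)$ is the rank of any radical part of $V\otimes f$.
\item The function $\epsilon_f$ is a weight. It satisfies $\epsilon_f(X\otimes V)\le\chi(X)\epsilon_f(V)$ and $\lim_V\epsilon_f(V)/\chi(V)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) follows from the corresponding properties of $r$. In (b), both sides vanish if $X\in\p$; otherwise the multiples of $X$ are cofinal. Part (c) follows from (a) and (b). Part (d) follows from \eqref{eq:super} and the definitions.
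\end{proof}

The morphisms of rank zero form a tensor ideal $\calJ$ of morphisms. It consists of those $f$ for which $s(V\otimes f)\in\p$ for all $V$, so it does not depend on $\chi$. Put $\calA_\p=\calA/\calJ$. This is a rigid Krull--Schmidt category, whose indecomposable objects correspond bijectively to those of $\calA$ outside $\p$. Radical morphisms remain radical in $\calA_\p$. The functions $\chi$, $r$ and $\rho$ descend to $\calA_\p$ and retain the properties above.

\section{The Brauer construction at a prime ideal}\label{sec:brauer}

\subsection{The tensor category $\calT(\p)$}

Let $\calK=K^b(\calA_\p)$ and $\calM=\operatorname{mod}\calK$. We regard objects of $\calA$ as objects of $\calK$ and of $\calM$. A \emph{presentation} of $N\in\calM$ is a chain map $f\colon D'\to D$ with $\coker\hat f\cong N$. We call it \emph{diagonal} if both complexes have zero differentials and each $f_i$ has the form $\id\oplus0$. In that case $N\cong\hat B$ for a complex $B$ with zero differentials.

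\begin{prop}\label{prop:d}
There is a function $d\colon\calM\to\R_{\geq0}$ with the following properties.
\begin{enumerate}
\item It is additive on short exact sequences.
\item For $f\colon X\to Y$ in $\calA$, we have $d(Y)=\chi(Y)$ and $d(\coker\hat f)=\chi(Y)-\rho(f)$.
\item We have $d(N\otimes L)=d(N)d(L)$ for all $N,L\in\calM$.
\end{enumerate}
\end{prop}

\begin{proof}
For $V\notin\p$, let $H^V(D)$ be the total homology of $V\otimes D$, computed in the semisimple category $\calA_\p/\rad$. This is a homological functor on $\calK$, so it extends to an exact functor $H^V$ on $\calM$. We have
\[\chi(H^V(D))=\sum_i\big(\chi(V\otimes D_i)-2r(V\otimes\partial_i)\big).\]
If $f\colon D'\to D$ is a presentation of $N$, the long exact sequence of the cone gives
\[2\chi(H^V(N))=\chi(H^V(\cone f))+\chi(H^V(D))-\chi(H^V(D')).\]
Consequently the limit $d(N)=\lim_V\chi(H^V(N))/\chi(V)$ exists, and it equals
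\begin{equation}\label{eq:delta}
\delta(f):=\sum_i\Big(\chi(D_i)-\rho(\partial_i^{\cone f})-\rho(\partial_i^{D})+\rho(\partial_i^{D'})\Big).
\end{equation}
Part (a) holds because each $H^V$ is exact. Formula \eqref{eq:delta} gives (b), and also $d(X\otimes N)=\chi(X)d(N)$ for $X\in\calA$.

To prove (c), we approximate presentations by diagonal ones. Fix a presentation $f\colon D'\to D$ of $N$, and let $\eta>0$. By Proposition \ref{prop:rank}(c) and (d), there is $V_1\notin\p$ such that the differentials of the minimal summands of $V_1\otimes D'$ and $V_1\otimes D$ have rank at most $\eta\chi(V_1)$. Let $f'$ be the induced chain map between these minimal complexes. Next choose $V_2\notin\p$ such that the radical part of each $V_2\otimes f'_i$ has rank at most $\eta\chi(V_1)\chi(V_2)$.

Put $V=V_2\otimes V_1$ and $g=V_2\otimes f'$. Then $g$ is a presentation of $V\otimes N$, and its terms are summands of the terms of $V\otimes f$. Replacing the differentials and the radical parts of the $g_i$ by zero yields a diagonal presentation $g^\circ$ with the same terms. Every map that we discarded has rank at most $\eta\chi(V)$. Treating a fixed presentation of $L$ in the same way gives $V'$, $l$ and $l^\circ$.

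Write $g\,\square\,l=(g\otimes\id,\ \id\otimes l)$. By right exactness, this chain map presents the tensor product of the two cokernels. In \eqref{eq:delta}, the differentials for $g\,\square\,l$ and for $g^\circ\square\,l^\circ$ are block matrices. Their blocks differ by maps of the form $\pm u\otimes\id$ or $\pm\id\otimes u$, where $u$ is a discarded map. The number of blocks is bounded independently of $\eta$. Since $|\rho(a)-\rho(b)|\le\rho(a-b)$, Proposition \ref{prop:rank} gives
\begin{gather*}
\delta(g)=\delta(g^\circ)+O(\eta)\chi(V),\qquad \delta(l)=\delta(l^\circ)+O(\eta)\chi(V'),\\
\delta(g\,\square\,l)=\delta(g^\circ\square\,l^\circ)+O(\eta)\chi(V)\chi(V').
\end{gather*}
The implied constants depend only on the two fixed presentations.

The cokernels of $g^\circ$ and $l^\circ$ are complexes with zero differentials, so $\delta(g^\circ\square\,l^\circ)=\delta(g^\circ)\delta(l^\circ)$. Dividing by $\chi(V)\chi(V')$, we obtain $d(N\otimes L)=d(N)d(L)+O(\eta)$. As $\eta$ is arbitrary, (c) follows.
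\end{proof}

The objects with $d(N)=0$ form a Serre subcategory $\calN$ of $\calM$. The function $d$ descends to $\calM/\calN$, where it vanishes only on zero objects.

\begin{prop}\label{prop:tensorcat}
The quotient $\calM/\calN$ is a tensor category over an extension field of $k$, and the quotient functor is symmetric monoidal. An object $N$ has length at most $\sqrt{d(N)d(N^*)}$.
\end{prop}

\begin{proof}
Suppose that $u\colon N\to N'$ has kernel and cokernel in $\calN$, and let $L\in\calM$. The cokernel of $u\otimes L$ lies in $\calN$ by right exactness and Proposition \ref{prop:d}(c). So does its kernel, because $d(N\otimes L)=d(N'\otimes L)$. Thus the tensor product descends to $\calM/\calN$.

If $0\to N'\to N\to N''\to0$ is exact in $\calM$, then the kernel of $N'\otimes L\to N\otimes L$ has $d$ equal to
\[\big(d(N')-d(N)+d(N'')\big)d(L)=0.\]
Hence the tensor product on $\calM/\calN$ is exact.

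Every object $N$ of $\calM/\calN$ is the cokernel of a morphism $u$ between dualizable objects, since $\calK$ is rigid. The internal Hom $[N,L]$ therefore exists and is the kernel of $u^*\otimes L$. By exactness, the canonical map $[N,\one]\otimes L\to[N,L]$ is an isomorphism for every $L$. Thus $N$ is dualizable.

If $L\ne0$, then $L\mid L\otimes L^*\otimes L$ gives $d(L)d(L^*)\geq1$. Suppose that $N$ has a filtration with nonzero subquotients $L_1,\dots,L_n$. Duality is exact, so the Cauchy--Schwarz inequality yields
\[n\le\sum_i\sqrt{d(L_i)d(L_i^*)}\le\sqrt{d(N)d(N^*)}.\]
In particular, $\one$ is simple. Its endomorphism ring is commutative, hence a field.
\end{proof}

\begin{definition}
For $X\in\calA$, let $X(\p)$ be the image of $X$ in $\calM/\calN$. Let $\calT(\p)$ be the full subcategory of subquotients of the objects $X(\p)$. It is again a tensor category. We call $-(\p)\colon\calA\to\calT(\p)$ the \emph{Brauer construction at $\p$}.
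\end{definition}

By Proposition \ref{prop:d}(b), we have
\begin{equation}\label{eq:dims}
d(X(\p))=\chi(X),\qquad d(\im f(\p))=\rho(f).
\end{equation}
Thus $X(\p)=0$ if and only if $X\in\p$, and $f(\p)=0$ if and only if $f\in\calJ$. Since $\chi\le\dim$, the length of $X(\p)$ is at most $\dim X$. This proves Theorem \ref{thm:A}(a). Note also that a tensor product of nonzero objects of $\calT(\p)$ is nonzero, because $d$ is multiplicative.

\subsection{Splitting of morphisms}

We now use the minimality of $\chi$. In view of Proposition \ref{prop:rank}(c), the next result is Theorem \ref{thm:A}(b).

\begin{theorem}\label{thm:split}
For every morphism $f\colon X\to Y$ of $\calA$, there is $V\notin\p$ with $\epsilon_f(V)=0$.
\end{theorem}

\begin{proof}
Suppose not, so that the weight $\epsilon_f$ has kernel $\p$. Let $I=\im f(\p)$. By Proposition \ref{prop:rank}(d), we can choose $V\notin\p$ with
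\[\lambda:=\epsilon_f(V)\,d(I^*)<\chi(V).\]
We will show that
\begin{equation}\label{eq:contract}
\epsilon_f(V\otimes Z)\le\lambda\,\epsilon_f(Z)\qquad\text{for all }Z\in\calA.
\end{equation}
Proposition \ref{prop:minimal} then gives $\chi(V)\le\lambda$, a contradiction.

Write $V\otimes f\cong\id\oplus f_1$ with $f_1$ radical. Let $g\colon V\otimes Y\to V\otimes X$ correspond to $\id\oplus0$. Then
\[e=(V\otimes f)-(V\otimes f)\,g\,(V\otimes f)\]
corresponds to $0\oplus f_1$. So the image $E$ of $e(\p)$ is a subobject of $V(\p)\otimes I$ with $d(E)=\epsilon_f(V)$. Let $V_0\subseteq V(\p)$ be the image of the map $E\otimes I^*\to V(\p)$ adjoint to the inclusion. By the triangle identity, the inclusion of $E$ factors through $V_0\otimes I$. Thus
\[E\subseteq V_0\otimes I,\qquad d(V_0)\le d(E)d(I^*)=\lambda.\]

Now let $Z\in\calA$, and write $Z\otimes f\cong\id\oplus f_0$ with $f_0\colon X_0\to Y_0$ radical. Let $\iota\colon X_0\to Z\otimes X$ be the inclusion and $\pi\colon Z\otimes Y\to Y_0$ the projection. Then $\pi(\p)$ maps $Z(\p)\otimes I$ onto $I_0=\im f_0(\p)$, and $d(I_0)=\epsilon_f(Z)$. Put
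\[h=V\otimes f_0,\qquad e'=(V\otimes\pi)\circ(Z\otimes e)\circ(V\otimes\iota),\]
where $Z\otimes e$ is viewed as a map $V\otimes Z\otimes X\to V\otimes Z\otimes Y$. The image of $(Z\otimes e)(\p)$ lies in $V_0\otimes Z(\p)\otimes I$. Since $V\otimes\pi$ is the identity on the first factor, the image of $e'(\p)$ lies in $V_0\otimes I_0$. By \eqref{eq:dims},
\[\rho(e')\le\lambda\,\epsilon_f(Z).\]

The map $h$ is a direct summand of the arrow $V\otimes Z\otimes f$. Taking the corresponding component in the equation defining $e$ gives $e'=h-hg'h$, where $g'$ is a component of $Z\otimes g$. Write $h\cong\id\oplus h_0$ with $h_0$ radical, and take components once more. We obtain
\[e'_0=h_0(1-g_0h_0)\]
for components $e'_0$ of $e'$ and $g_0$ of $g'$. The factor $1-g_0h_0$ is invertible, so $\rho(h_0)=\rho(e_0')\le\rho(e')$. Finally, $h_0$ is a radical part of $V\otimes Z\otimes f$, so $\rho(h_0)=\epsilon_f(V\otimes Z)$. This proves \eqref{eq:contract}.
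\end{proof}

If $\epsilon_f(V)=0$, then $\epsilon_f$ vanishes on $\langle V\rangle$ by Proposition \ref{prop:rank}(d). Hence a single $V\notin\p$ serves for any finite set of morphisms.

\begin{corollary}\label{cor:null}
An object $N\in\calM$ lies in $\calN$ if and only if $V\otimes N=0$ for some $V\notin\p$. In particular, the Brauer construction at $\p$ does not depend on the choice of $\chi$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:split}, the approximation in the proof of Proposition \ref{prop:d} can be carried out with $\eta=0$. Maps of rank zero vanish in $\calA_\p$. So for some $V\notin\p$ we have $V\otimes N\cong\hat B$, where $B$ has zero differentials. If $d(N)=0$, then $\sum_i\chi(B_i)=0$, and $B=0$ in $\calK$. The converse follows from $d(V\otimes N)=\chi(V)d(N)$.
\end{proof}

\subsection{Indecomposable objects and projectives}

\begin{theorem}\label{thm:broue}
Suppose that $\p=\p_W$ with $W$ indecomposable.
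\begin{enumerate}
\item For $X\in\langle W\rangle$, the object $X(\p)$ is projective. For every $Y\in\calA$, the natural map
\[\Hom_{\calA_\p}(X,Y)\to\Hom_{\calT(\p)}(X(\p),Y(\p))\]
is bijective.
\item The category $\calT(\p)$ has enough projectives. Up to isomorphism, $W'\mapsto W'(\p)$ is a bijection from the indecomposable objects with $\p_{W'}=\p$ to the indecomposable projective objects of $\calT(\p)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $N\in\calN$, and choose $V\notin\p$ with $V\otimes N=0$. Then $X^*\in\langle W\rangle\subseteq\langle V\rangle$, so
\[\Hom_\calM(X,N)=\Hom_\calM(\one,X^*\otimes N)=0.\]
Thus $X$ is a projective object of $\calM$ with no nonzero maps to $\calN$. The description of morphisms in a Serre quotient gives $\Hom_{\calM/\calN}(X,L)=\Hom_\calM(X,L)$ for every $L\in\calM$. Both assertions follow.

(b) Let $P=(W^*\otimes W)(\p)$. The evaluation $P\to\one$ is nonzero, hence an epimorphism. For $N\in\calT(\p)$, the object $P\otimes N$ is projective, since $\Hom(P\otimes N,-)=\Hom(P,N^*\otimes-)$ is exact. It maps onto $N$, so there are enough projectives.

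If $N$ is a subquotient of $Y(\p)$, then $P\otimes Y(\p)$ has a filtration with projective subquotients, one of which is $P\otimes N$. Hence $P\otimes N\mid(W^*\otimes W\otimes Y)(\p)$. So every projective object is a summand of some $X(\p)$ with $X\in\langle W\rangle$. By (a), the image of $\langle W\rangle$ in $\calA_\p$ is therefore equivalent to the category of projective objects of $\calT(\p)$. The indecomposable objects of this image are the indecomposables $W'\in\langle W\rangle$ outside $\p_W$. By Lemma \ref{lem:ideals}(b), these are exactly the ones with $\p_{W'}=\p_W$.
\end{proof}

The following corollary completes the proof of Theorem \ref{thm:A}. For $p$-permutation modules and the classical Brauer construction, see \cite[Propositions 5.8.11 and 5.10.7]{Li}.

\begin{corollary}\label{cor:detect}
Let $f\colon X\to Y$ be a morphism of $\calA$.
\begin{enumerate}
\item If $Y$ is indecomposable and $f(\p_Y)$ is an epimorphism, then $f$ is a split epimorphism.
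\item In general, $f$ is a split epimorphism if and only if $f(\p)$ is an epimorphism for every prime $\p$.
\end{enumerate}
The dual statements hold for monomorphisms.
\end{corollary}

\begin{proof}
In (a), Theorem \ref{thm:broue}(a) gives $g\colon Y\to X$ with $fg-\id_Y\in\calJ$, where $\calJ$ is formed with respect to $\p_Y$. Since $Y\notin\p_Y$, the ideal $\calJ\cap\End(Y)$ of the local ring $\End(Y)$ is proper. Hence $fg$ is invertible.

In (b), the condition is clearly necessary. Conversely, write $f\cong\id\oplus f_0$ with $f_0$ radical. If the target of $f_0$ had an indecomposable summand, the component of $f_0$ onto that summand would be split by (a). This is impossible, so the target is zero. For monomorphisms, apply these statements to $f^*$, noting that $\p_{X^*}=\p_X$ for $X$ indecomposable.
\end{proof}

\section{Endotrivial complexes and h-marks}\label{sec:marks}

We apply the Brauer construction to complexes termwise. It preserves homotopy equivalences, cones, tensor products and duals. We first show that it controls the shape of a complex, both at a single prime and globally.

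\begin{lemma}\label{lem:local}
Let $C$ be a complex over $\calA$ and let $\p$ be prime. There are $V\notin\p$ and a complex $D\simeq V\otimes C$ such that, for each $i$, we have $D_i\in\p$ if and only if $H_i(C(\p))=0$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:split}, choose $V\notin\p$ at which every differential of $C$ has defect zero. Let $D$ be the minimal summand of $V\otimes C$. Then $D(\p)$ has zero differentials, so $D_i(\p)\cong V(\p)\otimes H_i(C(\p))$.
\end{proof}

The next result is the counterpart, for arbitrary modules and ideals, of a theorem of Bouc \cite{Bo} and of its extension in \cite[Section 5]{M1}.

\begin{theorem}\label{thm:global}
Let $C$ be a complex over $\calA$, let $\calI$ be an ideal, and let $S\subset\Z$ be a finite interval, possibly empty. The following are equivalent.
\begin{enumerate}
\item The complex $C$ is homotopy equivalent to one whose terms in degrees outside $S$ lie in $\calI$.
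\item We have $H_i(C(\p))=0$ for all $i\notin S$ and all primes $\p\supseteq\calI$.
\end{enumerate}
In particular, $C$ is contractible if and only if $C(\p)$ is acyclic for every $\p$.
\end{theorem}

\begin{proof}
Clearly (a) implies (b). Assume (b), and take $C$ minimal. If all its terms lie in $\calI$, there is nothing to prove. Otherwise, let $m$ be least with $C_m\notin\calI$, and let $W\notin\calI$ be an indecomposable summand of $C_m$. Then $\calI\subseteq\p_W$, so $C_{m-1}(\p_W)=0$.

If $m\notin S$, then $\partial_{m+1}(\p_W)$ is an epimorphism. By Corollary \ref{cor:detect}(a), the composite $C_{m+1}\to C_m\to W$ splits, contradicting minimality. Hence $m\in S$. Dually, the greatest $n$ with $C_n\notin\calI$ lies in $S$. Since $S$ is an interval, (a) follows.
\end{proof}

\begin{definition}
A complex $C$ over $\calA$ is \emph{endotrivial} if $C^*\otimes C\simeq\one$. The homotopy classes of endotrivial complexes form a group $\calE(\calA)$ under tensor product. It contains the group $\Pic(\calA)$ of invertible objects of $\calA$, placed in degree $0$.
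\end{definition}

\begin{theorem}\label{thm:criterion}
A complex $C$ is endotrivial if and only if, for every prime $\p$, the homology of $C(\p)$ is concentrated in one degree and is an invertible object of $\calT(\p)$.
\end{theorem}

\begin{proof}
Put $H_i=H_i(C(\p))$. By the K\"unneth formula, the homology of $(C^*\otimes C)(\p)$ in degree $n$ is $\bigoplus_iH_i^*\otimes H_{i+n}$. Suppose that $C$ is endotrivial. Since tensor products of nonzero objects are nonzero, exactly one $H_i$ is nonzero, and $H_i^*\otimes H_i\cong\one$.

Conversely, the stated condition makes the evaluation $C^*\otimes C\to\one$ a quasi-isomorphism at every prime. Its cone is then contractible by Theorem \ref{thm:global}.
\end{proof}

\begin{definition}
For an endotrivial complex $C$, the \emph{h-mark} $h_C(\p)$ is the degree of the nonzero homology of $C(\p)$.
\end{definition}

\begin{theorem}\label{thm:kernel}
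Each function $h_C$ is locally constant, and $C\mapsto h_C$ gives an exact sequence
\[0\to\Pic(\calA)\to\calE(\calA)\xrightarrow{h}C(\Spec\calA,\Z).\]
\end{theorem}

\begin{proof}
Let $a=h_C(\p)$, and take $V$ and $D$ from Lemma \ref{lem:local}. Then $V'=\bigoplus_{i\ne a}D_i$ lies in $\p$, so $U(V)\setminus U(V')$ is an open neighbourhood of $\p$. For $\q$ in this set, $V(\q)$ is nonzero, and $V(\q)\otimes C(\q)\simeq D(\q)$ is concentrated in degree $a$. Hence $h_C(\q)=a$.

The map $h$ is a homomorphism by the K\"unneth formula, and it vanishes on $\Pic(\calA)$. Suppose that $h_C=0$. By Theorem \ref{thm:global} with $\calI=0$ and $S=\{0\}$, the complex $C$ is homotopy equivalent to an object of $\calA$. That object is necessarily invertible.
\end{proof}

\section{Determining $\calE(\calA)$ for module categories}\label{sec:class}

From now on $\calA=\kGmod$, where $G$ is any group or affine group scheme over $k$. For $V\ne0$, put $Q_V=\End_k(V)/k\cdot\id_V$. By the triangle identity, the exact sequence
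\begin{equation}\label{eq:EV}
0\to k\to\End_k(V)\to Q_V\to0
\end{equation}
splits after tensoring with $V$. It therefore stays exact under the Brauer construction at any prime not containing $V$. The module $Q_V$ is the inverse relative syzygy of $k$ with respect to $V$, up to a $V$-projective summand \cite{CP,La}.

\begin{prop}\label{prop:CV}
The complex $C_V=(\End_k(V)\to Q_V)$ is endotrivial. Its total homology is the trivial module, and $h_{C_V}=\omega_V$.
\end{prop}

\begin{proof}
The assertion on homology is \eqref{eq:EV}. If $V\notin\p$, then $C_V(\p)$ has homology $\one$ in degree $1$. If $V\in\p$, then $\End_k(V)(\p)=0$, so $C_V(\p)$ is concentrated in degree $0$.

In both cases, $(C_V^*\otimes C_V)(\p)$ has homology only in degree $0$. By Theorem \ref{thm:global}, $C_V^*\otimes C_V$ is homotopy equivalent to a module placed in degree $0$. That module is its homology, which is $k$ by the K\"unneth formula in $\kGmod$. Thus $C_V$ is endotrivial, and the h-marks are those just computed.
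\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By the K\"unneth formula, the total homology of an endotrivial complex is a one-dimensional module. This defines a retraction from $\calE(\calA)$ onto $\Pic(\calA)=\Hom(G,k^\times)$. The map $h$ has kernel $\Pic(\calA)$ by Theorem \ref{thm:kernel}. It is surjective by Proposition \ref{prop:CV} and Lemma \ref{lem:ideals}(d). This proves (a). It also proves (b), since the $\omega_V$ span the second factor. Note that $C_k=k[1]$, so shifts are included.

By (a), the relations among the $C_V$ are exactly the linear relations among the $\omega_V$. Those listed in (c) hold, because $U(V\oplus V')=U(V)\cup U(V')$ and $U(V\otimes V')=U(V)\cap U(V')$.

To see that they suffice, identify $\langle V\rangle$ with $U(V)$ by Lemma \ref{lem:ideals}(c). Any relation involves only members of some finite family of nonempty sets $U(V)$ that is closed under unions and intersections. Call a member \emph{irreducible} if it is not a union of strictly smaller members. By induction, the listed relations express the generator attached to any member in terms of those attached to irreducible members.

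It remains to check that the indicator functions of the irreducible members are linearly independent. Each irreducible member $U$ contains a point that lies in no strictly smaller member. Since the family is closed under intersections, every member containing that point contains $U$. Given a nonzero linear combination, take $U$ maximal among the members that occur in it. The combination is then nonzero at that point.
\end{proof}

For the rest of this section, $G$ is finite and $k$ has characteristic $p$.

\begin{remark}
The group $\calE(\kGtriv)$ is Miller's group $\calE_k(G)$, and it embeds in $\calE(\kGmod)$. For a $p$-subgroup $P$, the $p$-permutation modules $M$ with $M(P)=0$ form a prime ideal $\p_P$ of $\kGtriv$.

Let $C\in\calE_k(G)$, and apply Lemma \ref{lem:local} in $\kGtriv$ at $\p_P$. The classical Brauer construction, applied to the resulting equivalence $V\otimes C\simeq D$, shows that $h_C(\p_P)$ is the h-mark $h_C(P)$ of \cite{M1}. The same equivalence shows that $h_C(\q)=h_C(P)$ for every prime $\q$ of $\kGmod$ with $\q\cap\kGtriv=\p_P$. So our h-marks extend the classical ones.
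\end{remark}

\begin{example}
Let $G$ be cyclic of odd prime order $p$. The primes of $\kGmod$ are $0$ and $\p_k=\langle kG\rangle$, so $\calE(\kGmod)\cong\Z^2$. A basis is given by $k[1]$ and
\[C_{kG}\simeq\big(kG\to kG/(kG)^G\big).\]
The latter has h-marks $1$ and $0$, which violate the Borel--Smith parity condition. The category $\calT(\p_k)$ is the semisimplification of $\kGmod$, in which the module of dimension $p-1$ is invertible. The subgroup $\calE_k(G)$ has index two.
\end{example}

\begin{corollary}
If $G$ has cyclic Sylow $p$-subgroups, then $\calE(\kGmod)$ is finitely generated. If $G$ has $p$-rank at least two, then $\calE(\kGmod)$ has infinite rank.
\end{corollary}

\begin{proof}
In the first case there are finitely many indecomposable modules, hence finitely many ideals. In the second case, infinitely many support varieties occur among $kG$-modules \cite{Ca}. The variety of $V$ depends only on $\langle V\rangle$. By Lemma \ref{lem:ideals}(c), the space $\Spec(\kGmod)$ is therefore infinite. Now apply Theorem \ref{thm:B}(a).
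\end{proof}

\begin{remark}
Lefschetz invariants give a homomorphism from $\calE(\kGmod)$ to the group of units $u$ of the Green ring with $uu^*=1$. It extends the homomorphism $\Lambda$ of \cite{M1,MM}. By Theorem \ref{thm:B}, its image is generated by the one-dimensional modules and the units $[Q_V]-[\End_k(V)]$. We make no claim about its cokernel.
\end{remark}

\section{Closed points of the Balmer spectrum}\label{sec:points}

The Balmer spectrum of a tensor triangulated category consists of its prime thick tensor ideals. Its closed points are the primes that are minimal under inclusion \cite{Ba}. For $\p\in\Spec\calA$, put
\[\calP(\p)=\{C\in K^b(\calA)\mid C(\p)\text{ is acyclic}\}.\]

\begin{proof}[Proof of Theorem \ref{thm:C}]
The class $\calP(\p)$ is a proper thick tensor ideal. It is prime by the K\"unneth formula in $\calT(\p)$. Moreover $\calP(\p)\cap\calA=\p$, so the map $\calP$ is injective.

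Let $\calQ$ be any prime of $K^b(\calA)$. Then $\p=\calQ\cap\calA$ is a prime ideal of $\calA$. If $C\in\calP(\p)$, Lemma \ref{lem:local} gives $V\notin\p$ such that $V\otimes C$ is homotopy equivalent to a complex with all terms in $\p$. Thus $V\otimes C\in\calQ$, and $C\in\calQ$ because $V\notin\calQ$. So every prime of $K^b(\calA)$ contains some $\calP(\p)$.

It remains to show that there are no proper inclusions among the $\calP(\p)$. Suppose that $\calP(\q)\subseteq\calP(\p)$. Intersecting with $\calA$ gives $\q\subseteq\p$. If there were a module $V\in\p\setminus\q$, consider the three-term complex \eqref{eq:EV}. It is acyclic at $\q$. At $\p$ its middle term vanishes, so its first term contributes the homology $\one$. This contradicts the inclusion, and hence $\q=\p$.
\end{proof}

\end{document}
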